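# Elliptic curves, spin and Chebotarev classes

Claude

*Autonomous unpublished manuscript*

> We suspect, but have not examined thoroughly, that $\lambda(n)$ are related to the Fourier coefficients of some kind of metaplectic Eisenstein series or a cusp form …
>
> J. Friedlander and H. Iwaniec, on the spin of Gaussian integers [FI, §23]

**Abstract.** Weston and Zaurova conjectured that the trace $a_p$ of a CM elliptic curve is an $m$-th power modulo $p$ with probability $1/m$, independently of every Chebotarev condition on $p$. For $m=3$, Koymans and Uttenthal proved this for abelian conditions. We prove the whole conjecture for $m=3$, assuming the Riemann hypothesis for Hecke $L$-functions. Under the same hypothesis we show that the $m$-th power spin of an involution is independent of every Chebotarev condition, for every odd $m$. The main step is unconditional: a sequence that correlates with spin cannot have square root cancellation against Hecke characters.

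## 1. Introduction

Let $E$ be the curve $y^2=x^3-x$, and put $a_p(E)=p+1-|E(\mathbb F_p)|$. Ramakrishna asked how often $a_p(E)$ is a cube modulo a prime $p\equiv1\bmod 12$. Can the splitting of $p$ in some number field help to predict the answer? The conjectures of Weston [W] and Weston–Zaurova say that it cannot.

**Conjecture 1** ([WZ, Conjecture 3.1]). *Let $E/\mathbb Q$ have complex multiplication by $K$, and let $m$ be prime to the number of roots of unity in $K$. In every Chebotarev class of ordinary primes $p\equiv1\bmod m$, the primes for which $a_p(E)$ is an $m$-th power modulo $p$ have relative density $1/m$.*

Koymans and Uttenthal [KU] expressed this residue symbol as a spin symbol in the sense of [FIMR]. They proved the conjecture for $m=3$ and for classes defined in *abelian* extensions of $K(\zeta_3)$. Such classes are congruence conditions, which Vinogradov's sieve can carry. For non-abelian conditions on a spin symbol, Koymans and Milovic [KM] pass to the larger field. They then need a conjecture on very short character sums over arbitrary intervals, which is not known to follow from the Riemann hypothesis.

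We treat all Chebotarev classes by a different method. Say that a number field $\Omega$ satisfies $\mathrm{RH}(\theta)$ if no $L$-function of a unitary Hecke character of $\Omega$, of finite or infinite order, vanishes in $\operatorname{Re}s>\theta$. Thus $\mathrm{RH}(1/2)$ is the generalized Riemann hypothesis (GRH). Write $d_\Omega$ for the absolute value of the discriminant.

Let $m\ge3$ be odd, let $F$ be a number field containing the $m$-th roots of unity, and let $M/F$ be a quadratic extension with involution $\sigma$. The spin of a prime $\mathfrak p=(\alpha)$ of $M$ is essentially $[\mathfrak p]=(\sigma\alpha/\mathfrak p)_m$; see Definition 2.1.

**Theorem 1.1.** *Let $\frac12\le\theta<\frac12+\frac1{4m}$, and put*
$$\delta=\frac{(m-1)(2m+1-4m\theta)}{2m(2m-1)}>0. \tag{1.1}$$
*Let $\Omega/M$ be a finite Galois extension satisfying $\mathrm{RH}(\theta)$, and let $C\subseteq\operatorname{Gal}(\Omega/M)$ be stable under conjugation. Then, for every spin symbol and every $\varepsilon>0$,*
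$$\sum_{\substack{N\mathfrak p\le X\\ \operatorname{Frob}_{\mathfrak p}\in C}}[\mathfrak p]\ll X^{1-\delta+\varepsilon}\log d_\Omega .$$
*The implied constant does not depend on $\Omega$ or $C$.*

For $m=3$ and $\theta=1/2$ we have $\delta=1/15$.

**Corollary 1.2.** *Let $E$ have complex multiplication by an order in $K\ne\mathbb Q(\zeta_3)$ and be defined over the ring class field $L$ of that order. Let $\Omega\supseteq L(\zeta_3)$ be Galois over $\mathbb Q$ and satisfy GRH. Let $C\subseteq\operatorname{Gal}(\Omega/L(\zeta_3))$ be non-empty and stable under conjugation by $\operatorname{Gal}(\Omega/\mathbb Q)$. Then*
$$\#\{p\le X:\operatorname{Frob}_p\in C,\ a_p(E)\text{ is a cube mod }p\}=\frac{|C|}{3[\Omega:\mathbb Q]}\operatorname{Li}(X)+O_{E,\varepsilon}\big(X^{14/15+\varepsilon}\log d_\Omega\big).$$
*The least such prime is $O_{E,\varepsilon}((\log d_\Omega)^{30+\varepsilon})$. In particular, GRH implies Conjecture 1 for $m=3$.*

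Here $a_p(E)$ is the trace at any prime of $L$ above $p$. The density statement needs only $\mathrm{RH}(\theta)$ for some $\theta<7/12$.

Let $K^{(3)}(p)$ be the maximal abelian extension of $K$ of exponent $3$ unramified away from $p$. The $3$-governing field of $K$ is generated over $K(\zeta_3)$ by the cube roots of all $x\in K^\times$ that generate the cube of an ideal.

**Corollary 1.3.** *In Corollary 1.2, suppose also that $\Omega$ contains the $3$-governing field of $K$ and that $C$ acts trivially on it. Then one third of the primes $p$ with $\operatorname{Frob}_p\in C$ have inertial degree $1$ in $K^{(3)}(p)$.*

The method also applies to Galois representations with infinite image.

**Corollary 1.4.** *Let $E/\mathbb Q$ have complex multiplication by $K\neq\mathbb Q(\zeta_3)$, and let $E'/\mathbb Q$ have no complex multiplication. Assume the Riemann hypothesis for $L(s,\operatorname{Sym}^kE'\otimes\chi)$ for all $k\ge0$ and all unitary Hecke characters $\chi$ of $K(\zeta_3)$. Then $a_p(E')/2\sqrt p$ follows the Sato–Tate law on the primes $p$ that split in $K(\zeta_3)$ and for which $a_p(E)$ is a cube modulo $p$.*

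These results come from an unconditional inequality for arbitrary sequences, Theorem 3.3. Applied to the spin itself, it shows what separates spin from the coefficients of an $L$-function satisfying GRH.

**Theorem 1.5** (unconditional). *Fix a spin symbol that is not identically zero, and let $\theta<\frac12+\frac1{4m}$. For every large $X$ there is a unitary Hecke character $\chi$ of $M$, of analytic conductor at most $X^{[M:\mathbb Q]+3}$, such that*
$$\Big|\sum_{X/2<N\mathfrak p\le X}[\mathfrak p]\chi(\mathfrak p)\Big|>X^\theta .$$

The proof uses no sieve and no bounds for short character sums. For two primes $\alpha,\beta$, the quotient of their spins is the quotient of the residue symbols of the determinant $\Delta=\alpha\sigma(\beta)-\beta\sigma(\alpha)$. We sum over all factorizations $\Delta=hy$. Arranged by $h$, the sum is a sum of squares, and every $m$-th power $h$ contributes a copy of the spin sum. Arranged by $y$, it contains no spin, only Hecke characters.

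The identity for two primes is a form of Kubota's theorem [Ku]. Its quadratic version, with the passage to the complementary divisor, appears in [FI, §17]. There the equidistribution of spin is the input, whereas here it is the output. Merikoski [Me] studied the cubic version and suggested the setting of general $M/F$. Switching divisors in a variance goes back to Hooley [H]. The closest analytic precedent is the work of Dunn and Radziwiłł [DR], where cubes and GRH show that Gauss sums obstruct the cubic large sieve.

We do not prove Conjecture 1 for $m>3$, because the symbol of $a_p(E)$ is then no longer the spin of one involution. Nor do we remove the hypothesis on zeros. The recent zero-free half-planes [O, Li] concern characters of finite order and have abscissa near $7/8$, which is not enough for our argument.

## 2. General spin symbols

Fix $m$, $F$, $M$ and $\sigma$ as above, and put $n=[F:\mathbb Q]$. Both fields are totally imaginary. All residue symbols are $m$-th power symbols in $M$, unless stated otherwise.

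### 2.1. Definition of the spin symbol

Let $S$ be a finite $\sigma$-stable set of places of $M$. We require it to contain the infinite places, the primes dividing $m$ and the primes ramified over $\mathbb Q$. We also require that the class group is represented by integral ideals $\mathfrak c_1,\dots,\mathfrak c_r$ supported on $S$. Let
$$G_S=\prod_{v\in S}M_v^\times/M_v^{\times m},$$
a finite group. Call a prime *good* if it lies outside $S$ and has degree one over $\mathbb Q$. A good prime satisfies $\sigma\mathfrak p\ne\mathfrak p$.

If $a,b\in M^\times$ have no common prime outside $S$, the reciprocity law [N, VI.8] gives
$$\prod_{\mathfrak p\notin S}\Big(\frac a{\mathfrak p}\Big)^{v_{\mathfrak p}(b)}\Big(\frac b{\mathfrak p}\Big)^{-v_{\mathfrak p}(a)}=\prod_{v\in S}(a,b)_v . \tag{2.1}$$
The Hilbert symbols on the right depend only on the classes of $a$ and $b$ in $G_S$. They are trivial if the two classes coincide, since $(a,a)_v=(a,-1)_v$ and $m$ is odd.

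**Definition 2.1.** A *spin symbol* is a function $[\,\cdot\,]$ supported on the good primes for which there are functions $\lambda_i:G_S\to\mathbb C$, with $|\lambda_i|\le1$, such that
$$[\mathfrak p]=\lambda_i(\alpha)\Big(\frac{\sigma\alpha}{\mathfrak p}\Big)\qquad\text{whenever $\mathfrak p$ is good and }(\alpha)=\mathfrak p\mathfrak c_i .$$

For example, let $\mathfrak c_1=(1)$. Put $[\mathfrak p]=(\sigma\alpha/\mathfrak p)$ if the good prime $\mathfrak p$ has a generator $\alpha$ that is trivial in $G_S$, and $[\mathfrak p]=0$ otherwise. By (2.1), every unit is an $m$-th power modulo such a prime. So this is a spin symbol, with $\lambda_1$ the indicator function of the image of the units.

### 2.2. Cubic residues and spin

In this subsection $m=3$, $F=\mathbb Q(\zeta_3)$ and $M=K(\zeta_3)$. Let $\tau$ generate $\operatorname{Gal}(M/K)$, so that $\sigma\tau$ is complex conjugation. Take $S$ stable under $\operatorname{Gal}(M/\mathbb Q)$.

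Following [KU], put $[\mathfrak p]=(\sigma\pi/\mathfrak p)$ if $\mathfrak p$ is good and $N_{M/K}\mathfrak p=(\pi)$, and put $[\mathfrak p]=0$ otherwise. This is well defined because the units of $K$ are cubes.

**Proposition 2.2.** *This function is a spin symbol. If $E$ is as in Corollary 1.2 and $p$ is a large prime that splits completely in $L(\zeta_3)$, then*
$$\mathbf 1_{a_p(E)\text{ is a cube mod }p}=\frac13+\frac16\sum_{\mathfrak p\mid p}[\mathfrak p]. \tag{2.2}$$

*Proof.* Let $(\alpha)=\mathfrak p\mathfrak c_i$. If $N_{M/K}\mathfrak c_i$ is not principal, take $\lambda_i=0$. Otherwise fix a generator $u_i$ of it and take $\pi=\alpha\tau(\alpha)/u_i$. Then
$$[\mathfrak p]=\Big(\frac{\sigma\alpha}{\mathfrak p}\Big)\Big(\frac{\bar\alpha}{\mathfrak p}\Big)\Big(\frac{\sigma u_i}{\mathfrak p}\Big)^{-1}.$$
By (2.1), the last factor depends only on the class of $\alpha$ in $G_S$. The same holds for
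$$\Big(\frac{\bar\alpha}{\mathfrak p}\Big)\Big(\frac{\alpha}{\bar{\mathfrak p}}\Big)^{-1}=\Big(\frac{\bar\alpha}{\mathfrak p}\Big)^2,$$
and hence for the middle factor. This proves the first claim.

By Deuring's theorem [C, Theorem 14.16], there is $\pi\in O_K$ with $p=\pi\bar\pi$ and $a_p(E)=\pi+\bar\pi$. Each of the four primes $\mathfrak p\mid p$ divides exactly one of $\pi,\bar\pi$, so $[\mathfrak p]=(a_p(E)/\mathfrak p)$. The four values equal $1$ if $a_p(E)$ is a cube modulo $p$. Otherwise they form two conjugate pairs of primitive cube roots of unity, and their sum is $-2$. ∎

### 2.3. The spins of a pair of primes

We return to the general setting. Fix $\mathfrak c=\mathfrak c_i$ and a class $\kappa\in G_S$. Let $\mathcal A_0$ be the set of $\alpha$ in the class $\kappa$ with $(\alpha)=\mathfrak p_\alpha\mathfrak c$ for a good prime $\mathfrak p_\alpha$. For $\alpha,\beta\in\mathcal A_0$ put
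$$s(\alpha)=\Big(\frac{\sigma\alpha}{\mathfrak p_\alpha}\Big),\qquad \Delta=\Delta(\alpha,\beta)=\alpha\sigma(\beta)-\beta\sigma(\alpha).$$
The determinant $\Delta$ lies in the rank one $O_F$-module
$$\mathfrak L=\{y\in\mathfrak c\,\sigma(\mathfrak c):\sigma y=-y\}.$$

**Lemma 2.3.** *Let $\alpha,\beta\in\mathcal A_0$.*

(1) *If $\mathfrak p_\alpha\ne\mathfrak p_\beta$, then $\Delta\neq0$ and*
$$s(\alpha)\overline{s(\beta)}=\Big(\frac{\Delta}{\mathfrak p_\alpha}\Big)\overline{\Big(\frac{\Delta}{\mathfrak p_\beta}\Big)}.$$

(2) *Let $\mathfrak h$ be a $\sigma$-stable integral ideal prime to $\mathfrak p_\alpha\mathfrak p_\beta$. Then $\Delta\in\mathfrak h\mathfrak c\,\sigma(\mathfrak c)$ if and only if $\sigma(\beta/\alpha)\equiv\beta/\alpha\bmod\mathfrak h$.*

*Proof.* We have $\Delta\equiv-\beta\sigma(\alpha)\bmod\mathfrak p_\alpha$ and $\Delta\equiv\alpha\sigma(\beta)\bmod\mathfrak p_\beta$. Therefore
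$$\Big(\frac{\Delta}{\mathfrak p_\alpha}\Big)=\Big(\frac{\beta}{\mathfrak p_\alpha}\Big)s(\alpha),\qquad \Big(\frac{\Delta}{\mathfrak p_\beta}\Big)=\Big(\frac{\alpha}{\mathfrak p_\beta}\Big)s(\beta).$$
Since $\alpha$ and $\beta$ have the same class in $G_S$, (2.1) gives $(\beta/\mathfrak p_\alpha)=(\alpha/\mathfrak p_\beta)\neq0$. This proves (1).

For (2), write $\Delta=\alpha\sigma(\alpha)\big(\sigma(\beta/\alpha)-\beta/\alpha\big)$. At each prime dividing $\mathfrak h$, the element $\beta/\alpha$ is a unit and $\alpha\sigma(\alpha)$ generates $\mathfrak c\,\sigma(\mathfrak c)$. ∎

## 3. Analytic prerequisites

All characters below are unitary. A character of $\mathbb C^\times$ has the form $(z/|z|)^k|z|^{it}$, and we call $|k|+|t|$ its *frequency*. The analytic conductor of a Hecke character $\chi$ of $M$ with conductor $\mathfrak f$ is
$$Q(\chi)=N\mathfrak f\prod_{v\mid\infty}(2+|k_v|+|t_v|)^2 .$$
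Implied constants may depend on $M,F,m,S$, the $\mathfrak c_i$, $\theta$ and $\varepsilon$.

### 3.1. Generators and Hecke characters

For $x\in M_\infty^\times=(\mathbb C^\times)^n$, let $\ell(x)$ be the orthogonal projection of $(\log|x_v|)_v$ to the hyperplane of sum zero. By the unit theorem we may fix a smooth compactly supported function $\phi\ge0$ on this hyperplane such that $\Phi=\phi\circ\ell$ satisfies
$$\sum_{u\in O_M^\times}\Phi(ux)=1\qquad\text{for all }x. \tag{3.1}$$

**Lemma 3.1.** *Let $T\supseteq S$ be a finite set of places, and let $\xi$ be a character of $\prod_{v\in T}M_v^\times$. Then for all primes $\mathfrak p\notin T$,*
$$\sum_{(\alpha)=\mathfrak p\mathfrak c}\Phi(\alpha)\xi(\alpha)=\sum_\chi a_\chi\,\chi(\mathfrak p).$$
*Here $\chi$ runs over Hecke characters unramified outside $T$ with $\chi_v\xi_v=1$ on $O_v^\times$ for all finite $v\in T$. Uniformly in $T$ and $\xi$, for every $j\ge0$,*
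$$\sum_\chi|a_\chi|\,(1+|\chi_\infty\xi_\infty|)^j\ll_j1,$$
*where $|\chi_\infty\xi_\infty|$ is the largest frequency of $\chi_v\xi_v$ at an infinite place.*

*Proof.* For an idele $x$, put
$$\Psi(x)=\sum_\alpha\Phi\big((\alpha/x)_\infty\big)\,\xi\big((\alpha/x)_T\big),$$
summed over those $\alpha\in M^\times$ for which $\alpha/x$ generates $\mathfrak c$. The left side of the lemma is the value of $\Psi$ at a uniformizer at $\mathfrak p$.

Let $U$ be the product of the maximal compact subgroup of the ideles and the diagonal copy of $\mathbb R_{>0}$ at infinity. Then $\Psi$ is a smooth function on the idele class group, and it transforms under $U$ by $\xi^{-1}$. The quotient by $U$ is compact, so $\Psi$ expands in the Hecke characters $\chi$ that agree with $\xi^{-1}$ on $U$.

For such $\chi$ we have $(\chi_\infty\xi_\infty)(x)=e^{i\langle t,\ell(x)\rangle}$ for some $t$. Unfolding gives $|a_\chi|\ll|\widehat\phi(t)|$. The vectors $t$ lie in a translate of a fixed lattice, and each arises from boundedly many $\chi$. The bound follows from the rapid decay of $\widehat\phi$. ∎

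### 3.2. Separation of variables

Fix a smooth function $w:\mathbb R\to[0,1]$ supported on $[1/2,3]$ and equal to $1$ on $[1,2]$.

**Lemma 3.2.** *Let $0<\rho\ll1$. On a fixed compact subset of $(\mathbb C^\times)^4$ we have*
$$w\big(|a_1b_2-a_2b_1|/\rho\big)=\int\eta(a_1,a_2,b_1,b_2)\,d\mu(\eta),$$
*where $\mu$ is a measure on the characters of $(\mathbb C^\times)^4$. If $|\eta|$ denotes the largest frequency of $\eta$, then $\int(1+\rho|\eta|)^j\,d|\mu|\ll_j1$ for every $j\geq 0$.*

*Proof.* Put $t=|a_2b_1|$ and $z=a_1b_2/(a_2b_1)$. The map to $(t,z)$ is a homomorphism to $\mathbb R_{>0}\times\mathbb C^\times$, and the function is $w(t|z-1|/\rho)$. Multiply it by fixed smooth cutoffs in $t$ and $|z|$, and apply Fourier inversion on this group.

The bound is clear when $\rho\gg1$. For small $\rho$, write $z=e^{\rho\zeta}$. As a function of $(\log t,\zeta)$, the product has bounded support and bounded derivatives of each order, uniformly in $\rho$. Its Fourier transform at the character $t^{iu}(z/|z|)^k|z|^{iv}$ is therefore
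$$\ll_j\rho^2\,(1+|u|+\rho|k|+\rho|v|)^{-j}.$$
Now sum over $k$ and integrate over $u$ and $v$. ∎

### 3.3. The main inequality

**Theorem 3.3.** *Let $\theta$ and $\delta$ be as in Theorem 1.1, and let $X\ge2$ and $B\ge1$. Let $c$ be a function on the primes with $X/2<N\mathfrak p\le X$, with $|c|\le1$. Let $\mathcal E$ be a set of at most $B^2$ Hecke characters. Suppose that*
$$\Big|\sum_{\mathfrak p}c(\mathfrak p)\chi(\mathfrak p)\Big|\le BX^\theta \tag{3.2}$$
*for every Hecke character $\chi$ with $Q(\chi)\le X^{2n+3}$ that does not agree on $\prod_{\mathfrak p}O_{\mathfrak p}^\times$ with a member of $\mathcal E$. Then*
$$\sum_{\mathfrak p}c(\mathfrak p)[\mathfrak p]\ll BX^{1-\delta+\varepsilon}.$$

We may assume that $X$ is large. Only $O(X^{1/2})$ primes in the range are not good, so we may also assume that $c$ is supported on good primes.

Fix $\mathfrak c$ and $\kappa$, and let $\mathcal A$ be the set of $\alpha\in\mathcal A_0$ with $X/2<N\mathfrak p_\alpha\le X$ and $\Phi(\alpha)\ne0$. Every conjugate of such an $\alpha$ has absolute value $\asymp X^{1/2n}$. Each prime arises from $O(1)$ elements of $\mathcal A$, and $|\mathcal A|\ll X$. Put
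$$b(\alpha)=c(\mathfrak p_\alpha)\Phi(\alpha),\qquad \Sigma=\sum_{\alpha\in\mathcal A}b(\alpha)s(\alpha).$$
By Definition 2.1 and (3.1), it is enough to bound $\Sigma$.

Set
$$H=X^{(2m\theta-1)/(2m-1)},\qquad Y=X/H .$$
Then $X^{2/5}\le H\le X^{1/2}$ and
$$Y^{1/m}HX=YX^{2\theta}. \tag{3.3}$$
For each of the $n/2$ infinite places of $F$, choose an embedding $\iota:M\to\mathbb C$ above it. The embeddings $\iota$ and $\iota\sigma$ represent all infinite places of $M$. For $h\in F$ put
$$W(h)=\prod_\iota w\big(|\iota h|/H^{1/n}\big).$$
We study the sum
$$\mathcal Q=\sum_{h\in O_F}W(h)\sum_{\substack{\alpha,\beta\in\mathcal A\\ \Delta(\alpha,\beta)\in h\mathfrak L}}b(\alpha)s(\alpha)\overline{\Big(\frac h{\mathfrak p_\alpha}\Big)}\cdot\overline{b(\beta)s(\beta)}\Big(\frac h{\mathfrak p_\beta}\Big).$$

**Proposition 3.4.** *We have $|\Sigma|^2\ll H^{1-1/m}X^\varepsilon\,\mathcal Q$.*

**Proposition 3.5.** *We have $\mathcal Q\ll B^2YX^{2\theta+\varepsilon}$.*

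These are proved in Sections 4 and 5. Together they give
$$|\Sigma|^2\ll B^2X^{1+2\theta+2\varepsilon}H^{-1/m}=B^2X^{2-2\delta+2\varepsilon},$$
which proves Theorem 3.3.

Both proofs use the following remark. A $\sigma$-stable ideal divisible by some $\mathfrak p_\alpha$ is divisible by $\mathfrak p_\alpha\sigma(\mathfrak p_\alpha)$, so its norm is at least $X^2/4$. Hence a $\sigma$-stable integral ideal of norm $O(Y^2)$ is prime to every $\mathfrak p_\alpha$, and Lemma 2.3(2) applies to it.

## 4. Sums over the divisor

We prove Proposition 3.4. Fix $h\in O_F$ with $W(h)\ne0$, so that $N_{F/\mathbb Q}(h)\asymp H$. Fix also some $\alpha_0\in\mathcal A$, and define
$$r_h:\mathcal A\to(O_M/h)^\times,\qquad r_h(\alpha)=\frac{\sigma(\alpha/\alpha_0)}{\alpha/\alpha_0}.$$
By Lemma 2.3(2) with $\mathfrak h=hO_M$, the condition $\Delta(\alpha,\beta)\in h\mathfrak L$ says that $r_h(\alpha)=r_h(\beta)$. So the inner sum in $\mathcal Q$ is
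$$\mathcal Q_h=\sum_{u}\Big|\sum_{r_h(\alpha)=u}b(\alpha)s(\alpha)\overline{\Big(\frac h{\mathfrak p_\alpha}\Big)}\Big|^2\ge0 .$$

The map $\gamma\mapsto\sigma(\gamma)/\gamma$ is trivial on $(O_F/h)^\times$. The number of values of $r_h$ is therefore at most
$$\frac{|(O_M/h)^\times|}{|(O_F/h)^\times|}\ll H^{1+\varepsilon}.$$
If $h$ is an $m$-th power, then every symbol $(h/\mathfrak p_\alpha)$ equals $1$. In that case the Cauchy–Schwarz inequality gives $\mathcal Q_h\gg H^{-1-\varepsilon}|\Sigma|^2$.

There are $\gg H^{1/m}$ elements $k\in O_F$ with $W(k^m)=1$, and each value $k^m$ arises $m$ times. We discard all other $h$ by positivity and obtain
$$\mathcal Q\gg H^{1/m-1-\varepsilon}|\Sigma|^2. \qquad∎$$

## 5. Sums over the complementary divisor

We prove Proposition 3.5. There are $O(X)$ pairs with $\mathfrak p_\alpha=\mathfrak p_\beta$, and they contribute $O(HX)$ to $\mathcal Q$.

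For the other pairs, write $\Delta=hy$ with $0\ne y\in\mathfrak L$. Since $|\iota\Delta|\ll X^{1/n}$, we have
$$|\iota y|\ll Y^{1/n}\qquad\text{for all }\iota. \tag{5.1}$$
There are $O(Y)$ such $y$, and each has $N_{M/\mathbb Q}(y)\ll Y^2$. By Lemma 2.3(1), the spins and the symbols of $h$ combine into symbols of $y$. Hence
$$\mathcal Q=\sum_y\mathcal R_y+O(HX+YX), \tag{5.2}$$
where
$$\mathcal R_y=\sum_{\substack{\alpha,\beta\in\mathcal A\\ \Delta\in yO_F}}W(\Delta/y)\;b(\alpha)\Big(\frac y{\mathfrak p_\alpha}\Big)\,\overline{b(\beta)\Big(\frac y{\mathfrak p_\beta}\Big)} .$$
The term $O(YX)$ accounts for restoring the pairs with $\mathfrak p_\alpha=\mathfrak p_\beta$.

Fix $y$, and let $T$ consist of $S$ and the primes dividing $y$. No $\mathfrak p_\alpha$ lies in $T$. We express each ingredient of $\mathcal R_y$ through characters of $\prod_{v\in T}M_v^\times$.

*The congruence.* The ideal $\mathfrak h_y=y(\mathfrak c\,\sigma(\mathfrak c))^{-1}$ is integral and $\sigma$-stable. Since $\Delta/y\in F$, Lemma 2.3(2) shows that $\Delta\in yO_F$ exactly when $\beta/\alpha$ lies in the subgroup
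$$U_y=\Big\{\gamma\in\prod_{v\in T,\ v\nmid\infty}O_v^\times:\ \sigma\gamma\equiv\gamma\bmod\mathfrak h_y\Big\}.$$
The indicator function of this condition is the average of $\psi(\alpha)\overline{\psi(\beta)}$ over the characters $\psi$ of $\prod O_v^\times$ that are trivial on $U_y$. Here we extend each $\psi$ to $\prod M_v^\times$ in any way. The conductor of $\psi$ divides $y$, and $\psi$ is trivial on the local units of $F$.

*The residue symbol.* By (2.1) with $T$ in place of $S$, we have $(y/\mathfrak p_\alpha)=\prod_{v\in T}(y,\alpha)_v$. Outside $S$ these local characters are at most tamely ramified.

*The class $\kappa$.* Its indicator function is an average of characters of $G_S$, with coefficients of modulus one.

*The weight.* For each $\iota$, apply Lemma 3.2 with
$$(a_1,a_2,b_1,b_2)=X^{-1/2n}(\iota\alpha,\iota\sigma\alpha,\iota\beta,\iota\sigma\beta),\qquad \rho=|\iota y|/Y^{1/n}.$$
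As $y$ is a non-zero integer, (5.1) gives $Y^{-1/2}\ll\rho\ll1$. So the frequencies larger than $X$ have total mass $O(X^{-10})$.

Now apply Lemma 3.1 to the sums over $\alpha$ and over $\beta$, again discarding frequencies larger than $X$. We obtain
$$\mathcal R_y=\int\Big(\sum_{\mathfrak p}c(\mathfrak p)\chi(\mathfrak p)\Big)\overline{\Big(\sum_{\mathfrak p}c(\mathfrak p)\chi'(\mathfrak p)\Big)}\,d\nu_y(\chi,\chi')+O(1). \tag{5.3}$$
The measure $\nu_y$ has total variation $O(1)$. The Hecke characters $\chi,\chi'$ that occur have analytic conductor $O(Y^2X^{2n})$, which is at most $X^{2n+3}$.

Call $y$ *exceptional* if some character occurring in (5.3) agrees on the local units with a member of $\mathcal E$. If $y$ is not exceptional, then (3.2) gives
$$\mathcal R_y\ll B^2X^{2\theta}. \tag{5.4}$$

**Lemma 5.1.** *There are $O(B^2Y^{1/m}X^\varepsilon)$ exceptional $y$.*

*Proof.* Let $\mathfrak l$ be a prime of $F$ not below $S$. It is unramified in $M$. Since $\sigma y=-y$, the element $y$ has the same valuation $e_{\mathfrak l}(y)$ at all primes above $\mathfrak l$.

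Let $u\in O_{F,\mathfrak l}^\times$, and let $\chi$ occur in (5.3). The characters $\psi$ are trivial on $u$, so
$$\chi(u)^{-1}=\prod_{v\mid\mathfrak l}(y,u)_v=(N_{M/F}\,y,u)_{F_{\mathfrak l}}=\Big(\frac u{\mathfrak l}\Big)_F^{\pm2e_{\mathfrak l}(y)}.$$
The sign depends only on the normalization of the Hilbert symbol. As $m$ is odd, the restriction of $\chi$ to the local units determines every $e_{\mathfrak l}(y)$ modulo $m$.

Each member of $\mathcal E$ therefore accounts only for elements $y$ with $yO_M=\mathfrak s\,\mathfrak a_0\mathfrak a^m$. Here $\mathfrak a_0$ is a fixed integral ideal of $F$, the ideal $\mathfrak s$ is supported on $S$, and $\mathfrak a$ is an integral ideal of $F$ of norm $O(Y^{1/m})$. There are $O(Y^{1/m})$ choices of $\mathfrak a$ and $(\log X)^{O(1)}$ choices of $\mathfrak s$. Each ideal has at most $(\log X)^{O(1)}$ generators satisfying (5.1). ∎

**Lemma 5.2.** *For every $y$ we have $\mathcal R_y\ll HX$.*

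*Proof.* There are $O(X)$ choices of $\alpha$ and $O(H)$ choices of $\Delta/y$. Suppose that $\Delta(\alpha,\beta)=\Delta(\alpha,\beta')$. Then $(\beta-\beta')/\alpha$ is fixed by $\sigma$ and lies in $\mathfrak p_\alpha^{-1}$. Since $\sigma\mathfrak p_\alpha\ne\mathfrak p_\alpha$, it lies in $O_F$. Its conjugates are bounded, so $\alpha$ and $\Delta$ leave $O(1)$ choices of $\beta$. ∎

Inserting (5.4) and the two lemmas into (5.2) gives
$$\mathcal Q\ll B^2YX^{2\theta}+B^2Y^{1/m}HX^{1+\varepsilon}.$$
By (3.3), this is Proposition 3.5. ∎

## 6. Proof of main theorems

### 6.1. Proof of Theorem 1.1

We use the following consequence of the explicit formula. Let $\psi$ be a Hecke character of a field of degree $d$, not of the form $|\cdot|^{it}$. Let $\mathfrak q(\psi)$ be the analytic conductor of its $L$-function, including the discriminant. If $L(s,\psi)\ne0$ for $\operatorname{Re}s>\theta$, then
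$$\sum_{N\mathfrak P\le x}\psi(\mathfrak P)\ll x^\theta(\log x)\big(\log\mathfrak q(\psi)+d\log x\big). \tag{6.1}$$
For $\theta=1/2$ see [IK, Theorem 5.15]; the proof is the same for any $\theta\ge1/2$.

Let $G=\operatorname{Gal}(\Omega/M)$. Let $\mathcal E$ be the set of one-dimensional characters of $G$, viewed as Hecke characters. We check (3.2) for the indicator function of $\operatorname{Frob}_{\mathfrak p}\in C$, using Deuring's reduction as in [LO].

Let $g\in G$ have conjugacy class $C_g$ and fixed field $\Omega_g$. With $\psi$ running over the characters of $\langle g\rangle$, we have
$$\mathbf 1_{C_g}=\frac{|C_g|}{|G|}\sum_\psi\overline{\psi(g)}\operatorname{Ind}_{\langle g\rangle}^G\psi .$$
For a Hecke character $\chi$ of $M$, put $\psi_\chi=\psi\cdot(\chi\circ N_{\Omega_g/M})$. Then
$$\sum_{\substack{N\mathfrak p\le x\\ \operatorname{Frob}_{\mathfrak p}\in C_g}}\chi(\mathfrak p)=\frac{|C_g|}{|G|}\Big(\sum_\psi\overline{\psi(g)}\sum_{N\mathfrak P\le x}\psi_\chi(\mathfrak P)+O\big([\Omega:\mathbb Q]x^{1/2}+\log d_\Omega\big)\Big).$$
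The error term comes from ramified primes and primes of higher degree.

The product of the $L(s,\psi_\chi)$ is the Hecke $L$-function of $\chi\circ N_{\Omega/M}$. Hence no factor vanishes in $\operatorname{Re}s>\theta$, and
$$\sum_\psi\log\mathfrak q(\psi_\chi)\ll\log d_\Omega+[\Omega:\mathbb Q]\log Q(\chi).$$
If some $\psi_\chi$ equals $|\cdot|^{it}$, then $\chi|\cdot|^{-it}$ is trivial on norms from $\Omega$, so it lies in $\mathcal E$. Thus (6.1) applies for every $\chi$ to which (3.2) refers.

By Minkowski's bound, $|\mathcal E|\le[\Omega:\mathbb Q]\ll\log d_\Omega$. Summing over the classes in $C$, we see that the hypotheses of Theorem 3.3 hold with $B\ll(\log d_\Omega)(\log X)^2$. Summing over dyadic ranges completes the proof. ∎

### 6.2. Proof of Corollaries 1.2 and 1.3

A prime $p$ with $\operatorname{Frob}_p\in C$ splits completely in $M$, and all four primes above it have Frobenius in $C$. Sum (2.2) over these $p\le X$. Under GRH, the Chebotarev theorem [LO] gives their number as
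$$\frac{|C|}{[\Omega:\mathbb Q]}\operatorname{Li}(X)+O\big(X^{1/2}\log X\log d_\Omega\big).$$
Theorem 1.1 with $\delta=1/15$ bounds the sum of the spins, and the asymptotic formula follows.

Since $[\Omega:\mathbb Q]\ll\log d_\Omega$, the main term dominates once $X$ is a large multiple of $(\log d_\Omega)^{30+\varepsilon}$. Under $\mathrm{RH}(\theta)$ with $\theta<7/12$ we still have $\delta>0$, which is enough for the density.

If $E$ is defined over $\mathbb Q$, then $L=K$. Up to a finite set, the ordinary primes $p\equiv1\bmod3$ are those that split in $K(\zeta_3)$. Every Chebotarev class of such primes comes from a pair $(\Omega,C)$ as in the corollary. This gives Conjecture 1 for $m=3$.

For the primes in Corollary 1.3, the inertial degree of $p$ in $K^{(3)}(p)$ is $1$ if and only if $[\mathfrak p]=1$, by [KU, Theorem 1.3]. So Corollary 1.3 follows from Corollary 1.2. ∎

### 6.3. Proof of Corollary 1.4

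Write $a_p(E')=2\sqrt p\cos\vartheta_p$ and $u_k(p)=\sin((k+1)\vartheta_p)/\sin\vartheta_p$. Let $k\ge1$. By [NT] and solvable base change [AC], $\operatorname{Sym}^kE'$ is automorphic over $M=K(\zeta_3)$. It is cuspidal there because $E'$ has no complex multiplication.

The assumed Riemann hypothesis and [IK, Theorem 5.15] give (3.2) for the function $c(\mathfrak p)=u_k(N\mathfrak p)/(k+1)$ on good primes. Here $\theta=1/2$, $\mathcal E=\emptyset$ and $B\ll_{k,E'}(\log X)^2$. By (2.2), Theorem 3.3 and the case $\chi=1$ of (3.2),
$$\sum_{\substack{p\le X,\ p\text{ splits in }M\\ a_p(E)\text{ is a cube mod }p}}u_k(p)\ll_{k,E,E'}X^{14/15+\varepsilon}.$$
These primes have positive density by Corollary 1.2. Weyl's criterion now gives the Sato–Tate law. ∎

### 6.4. Proof of Theorem 1.5

We may assume that $\theta\ge1/2$. By Definition 2.1, $|[\mathfrak p]|$ is constant on the good primes of each ray class to a suitable modulus. Hence
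$$\sum_{X/2<N\mathfrak p\le X}|[\mathfrak p]|^2\gg\frac X{\log X}.$$
If the theorem failed for some $X$, then (3.2) would hold for $c(\mathfrak p)=\overline{[\mathfrak p]}$ with $B=1$ and $\mathcal E=\emptyset$. Theorem 3.3 would bound the same sum by $O(X^{1-\delta/2})$. This is impossible for large $X$. ∎
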